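\documentclass{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\theoremstyle{definition}
\newtheorem{mtheorem}{Theorem}
\renewcommand{\themtheorem}{\Alph{mtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\lk}{\operatorname{lk}}

\begin{document}

\title[Optimal convexity of tropical complements]{Optimal convexity of complements of tropical varieties, and the Hodge index theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Adiprasito and Babaee showed that complements of tropical varieties are locally, but not always globally, convex in the higher sense of Gromov. This note determines how much global convexity holds. We prove that a homology class of a plane section which dies in the complement is a weighted affine dependence among the intersection points. When the dimension and the codimension exceed $1$, every group of such dependences is the kernel for some tropical variety. Moreover, we show that global convexity can fail only if the Hodge index theorem fails at a face of codimension two.
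\end{abstract}
\maketitle

\section{Introduction}

An open set has convex components exactly when points that are separated within a line section are separated in the whole set. Gromov \cite{Gromov} and Henriques \cite{Henriques} obtained a notion of higher convexity by replacing lines with planes and components with homology classes. Let $\Ccal\subseteq\RR^n$ be a tropical variety, that is, a finite rational polyhedral complex with positive balanced weights, of dimension $k$ and codimension $c=n-k$. Its complement is \emph{globally $c$-convex} if
$$
i_L:\widetilde H_{c-1}(L\setminus\Ccal)\longrightarrow \widetilde H_{c-1}(\RR^n\setminus\Ccal)
$$
is injective for every affine $c$-plane $L$.

Henriques proved that for amoebas the corresponding map kills no positive class, and Bushueva--Tsikh \cite{BT} proved injectivity for amoebas of complete intersections. Nisse--Sottile \cite{NS} carried both results over to tropicalizations over the complex Puiseux series. They also proved global convexity for tropical curves and hypersurfaces, and conjectured it for all tropical varieties. Lefschetz theorems for smooth tropical varieties and their complements are due to Adiprasito--Bj\"orner \cite{ABj}. For arbitrary tropical varieties, Adiprasito--Babaee \cite{AB} proved \emph{local} convexity, a consequence of Henriques' positivity property, and showed that $i_L$ can have a kernel whenever $2\le k\le n-2$.

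We sharpen both theorems of \cite{AB} until they meet. If $K_1,\dots,K_m$ are the compact connected components of $L\cap\Ccal$, then $\widetilde H_{c-1}(L\setminus\Ccal)=\ZZ^m$, with one generator surrounding each $K_i$. Our first theorem (Section~\ref{sec-moments}) restricts the kernel.

\begin{mtheorem}\label{A}
For every tropical variety $\Ccal\subseteq\RR^n$ of codimension $c$ and every affine $c$-plane $L$, there are numbers $w_i>0$ and points $q_i\in\conv K_i$ such that
\begin{equation}\label{dep}
\sum_{i=1}^m a_iw_i=0\qquad\text{and}\qquad\sum_{i=1}^m a_iw_i\,q_i=0
\end{equation}
for all $a\in\ker i_L$.
\end{mtheorem}

The first equation gives Henriques' positive convexity for all tropical varieties, and therefore the local convexity of \cite{AB}. The second shows that a nonzero class also survives whenever a hyperplane of $L$ strictly separates its positive part from its negative part. Our main construction (Section~\ref{sec-recipe}) shows that there is no further restriction.

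\begin{mtheorem}\label{B}
Let $2\le k\le n-2$, let $L=\{0\}\times\RR^c\subseteq\RR^k\times\RR^c$, and let $q_1,\dots,q_m$ be distinct rational points of $L$, where $m\geq 1$. For a subgroup $\Lambda\subseteq\ZZ^m$ the following are equivalent.
\begin{enumerate}
\item[(i)] There is a tropical variety of dimension $k$ in $\RR^n$ which meets $L$ transversally, exactly in $q_1,\dots,q_m$, and has $\ker i_L=\Lambda$.
\item[(ii)] There are $w_1,\dots,w_m>0$ such that \eqref{dep} holds for all $a\in\Lambda$.
\end{enumerate}
If $k\ge3$, the variety in (i) can be chosen to be a translate of a fan.
\end{mtheorem}

Since the kernel vanishes for curves and hypersurfaces \cite{NS}, this determines the possible kernels of such sections in every dimension and codimension. For instance, a transversal section with two points never has a kernel, while three equally spaced collinear points admit the kernel $\ZZ\,(p,-p,p)$ for any $p\ge1$. The image of $i_L$ can therefore contain torsion of any order. It can also have rank $2$ with $m$ arbitrarily large.

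Adiprasito and Babaee observed that their examples also violate the Hodge index theorem. Our last theorem (Section~\ref{sec-hodge}) shows that this is forced. Its hypothesis, Definition~\ref{def-hodge}, asks that certain explicit matrices attached to the faces of codimension two have at most one positive eigenvalue.

\begin{mtheorem}\label{C}
Let $\Ccal\subseteq\RR^n$ be a tropical variety of dimension $k\ge2$. If $\Ccal$ satisfies the Hodge index theorem in codimension two, then its complement is globally $(n-k)$-convex. The same holds if $\Ccal$ is, as a set, an affine image of an immersed tropical variety of dimension $k$ with this property.
\end{mtheorem}

No smoothness, realizability or connectivity is assumed. The proof is a Bochner argument in the style of Garland \cite{Garland}. For the Lorentzian fans of Ross \cite{Ross}, an argument of this kind appears in recent work of Y.~Wang, and the case of linear images of Lorentzian fans can be deduced from his injectivity theorem \cite[Theorem 1.5]{Wang}. Here we treat complexes which need not be fans, and this requires an additional estimate at the boundary. We do not claim a converse to Theorem~\ref{C}.

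\section{Convexity and linking numbers in $\RR^n$}

Throughout, $1\le k\le n-1$, $c=n-k$ and $X=\RR^n\setminus\Ccal$. Cells of dimension $k$ and $k-1$ are called \emph{facets} and \emph{ridges}, and $H_\sigma$ is the linear space parallel to a cell $\sigma$.

Orient $L$, and choose disjoint compact polyhedral neighborhoods $N_i$ of the $K_i$ in $L$ with $N_i\cap\Ccal=K_i$. By Alexander duality the cycles $\gamma_i=\partial N_i$ form a basis of $\widetilde H_{c-1}(L\setminus\Ccal)\cong H^0_{\rm cpt}(L\cap\Ccal)$. This is the identification with $\ZZ^m$ used above.

\begin{definition}[\cite{Henriques,Mikh,AB}]
The set $X$ is \emph{positively $c$-convex} if, for all $L$, no nonzero vector of $\ZZ_{\ge0}^m$ lies in $\ker i_L$. It is \emph{locally $c$-convex} if there is no open round $c$-disk which meets $\Ccal$ in a nonempty compact set and whose small translates in some direction all miss $\Ccal$.
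\end{definition}

Such a disk gives a nonzero nonnegative class in the kernel, so the first property implies the second.

A \emph{chain} with coefficients in an abelian group $G$ will be a finite $G$-linear combination of oriented, possibly unbounded, polyhedra, taken up to subdivision. A $k$-cycle $Z$ supported in $\Ccal$ defines a linking homomorphism
$$
\lk_Z:\widetilde H_{c-1}(X)\longrightarrow G.
$$
To evaluate it, fill a cycle of $X$ by a compact $c$-chain of $\RR^n$ in general position, and intersect that chain with $Z$.

For an oriented facet $\sigma$ of a weighted complex, let $\xi_\sigma\in\bigwedge^k\RR^n$ be its weight times the positive generator of $\bigwedge^k(H_\sigma\cap\ZZ^n)$. The balancing condition says precisely that $\sum\xi_\sigma[\sigma]$ is a cycle. Put
$$
\widehat\xi_\sigma=(1,x)\wedge\xi_\sigma\in\textstyle\bigwedge^{k+1}\RR^{1+n},\qquad x\in\sigma,
$$
which does not depend on $x$.

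\begin{lemma}\label{moment}
If the complex is balanced, then $\sum\widehat\xi_\sigma[\sigma]$ is a cycle.
\end{lemma}
\begin{proof}
For all the facets containing a given ridge, use the same point $x$ of that ridge.
\end{proof}

For plane curves this is the balance of moments behind the tropical Menelaus theorem \cite{Mikh2}.

\section{Moments of plane sections}\label{sec-moments}

Write $L=\pi^{-1}(0)$ for an affine surjection $\pi:\RR^n\to\RR^k$. Let $L_y=\pi^{-1}(y)$, and let $N_{i,y}\subseteq L_y$ be the orthogonal translate of $N_i$. For small $y$ the cycle $\partial N_{i,y}$ is homologous to $\gamma_i$ in $X$. For generic $y$ the plane $L_y$ meets $\Ccal$ transversally, in finitely many interior points of facets. We first check that no component is lost in this perturbation.

\begin{lemma}\label{persist}
For all sufficiently small generic $y$, every $N_{i,y}$ meets $\Ccal$.
\end{lemma}
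\begin{proof}
Take a vertex of $\conv K_i$ as the origin, so that $\pi$ is linear, and let $F$ be the balanced fan which agrees with $\Ccal$ near the origin. Then $F\cap\ker\pi$ lies in a pointed convex cone.

Suppose that $r=\dim\pi(F)$ is less than $k$, and choose a facet $\sigma$ of $F$ with $\dim\pi(\sigma)=r$. Choose linear forms $\ell_1,\dots,\ell_{k-1}$ which are independent on $\sigma$, the first $r$ being coordinates of $\pi$. A generic fiber of $(\ell_1,\dots,\ell_{k-1})$ through $\sigma$ cuts $F$ in a nonempty curve. This curve is positively weighted and balanced, as one sees by contracting the $k$-vectors of $F$ with $\ell_1\wedge\dots\wedge\ell_{k-1}$.

On each facet met by the curve, $\ell_1,\dots,\ell_r$ are independent and $\pi$ has rank at most $r$. Hence all edges of the curve are parallel to $\ker\pi$, and the directions of its unbounded ends lie in $F\cap\ker\pi$. There is at least one such end, since a bounded curve is not balanced at an extreme point. By balancing, a positive combination of these directions is zero. This is impossible in a pointed cone.

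Thus $\pi$ is injective on some facet. The number of preimages in $F$ of a generic $y$, counted with multiplicities $|\pi(\xi_\sigma)|$, is constant by balancing, and it is therefore positive. These preimages tend to the origin with $y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Let $Z=\sum\widehat\xi_\sigma[\sigma]$. Regard the affine functions $\pi_j-y_j$ as linear forms on $\RR^{1+n}$, and let
$$
\lambda_y:\widetilde H_{c-1}(X)\longrightarrow\RR^{1+n}
$$
be $\lk_Z$ followed by contraction with $(\pi_1-y_1)\wedge\dots\wedge(\pi_k-y_k)$. This homomorphism depends continuously on $y$.

Let $y$ be small and generic, and let $L_y$ meet the facet $\sigma$ at $q$. All $k$ forms vanish at $(1,q)$. So the contraction of $\widehat\xi_\sigma=(1,q)\wedge\xi_\sigma$ is, up to a universal sign, $\pi(\xi_\sigma)\,(1,q)$, where $\pi(\xi_\sigma)\in\bigwedge^k\RR^k=\RR$. The intersection sign at $q$ is the sign of $\pi(\xi_\sigma)$, again up to a universal sign. After fixing the sign of $\lambda_y$ we obtain
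$$
\lambda_y(\gamma_i)=\sum_{q\in N_{i,y}\cap\Ccal}|\pi(\xi_{\sigma(q)})|\,(1,q).
$$
The sum is nonempty by Lemma~\ref{persist}. It has a bounded number of terms, its coefficients belong to a finite set of positive numbers, and its points approach $K_i$ as $y\to0$. Passing to a limit gives $\lambda_0(\gamma_i)=w_i(1,q_i)$ with $w_i>0$ and $q_i\in\conv K_i$. If $\sum a_i\gamma_i$ vanishes in $X$, applying $\lambda_0$ yields \eqref{dep}.
\end{proof}

\section{A recipe for prescribed kernels}\label{sec-recipe}

This section proves Theorem~\ref{B}. The implication (i)$\Rightarrow$(ii) is Theorem~\ref{A}, so assume (ii). The conditions on the $w_i$ are linear with rational coefficients, so we may take the $w_i$ rational. Put $W=\sum w_i$. We work with rational weights and clear denominators at the end.

Taking a product with $\RR^{k-2}$ does not change the kernel, so we let $k=2$. Write $\pi:\RR^2\times\RR^c\to\RR^2$ for the projection, and $x$ for the first coordinate of $\RR^2$. If $\Lambda=0$, the union of the planes $\RR^2\times\{q_i\}$ will do. Assume from now on that $\Lambda\neq0$.

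We first build a thin branched ribbon whose meridians satisfy the desired relations. We then complete it to a tropical surface without touching its core, and without creating new points on $L$.

\subsection{Sheets and junctions}
A \emph{sheet} is a rational affine map $A:\RR^2\to\RR^c$ depending only on $x$, with a rational weight $w_A>0$. A \emph{junction} $\nu$ consists of a line $\ell_\nu=\{x=x_\nu\}$, with $x_\nu\in\QQ$, and two disjoint nonempty sets $I_\nu^+,I_\nu^-$ of sheets. We require that all these sheets agree on $\ell_\nu$, and that
\begin{equation}\label{junction}
\sum_{A\in I_\nu^+}w_A\,(1,A)=\sum_{A\in I_\nu^-}w_A\,(1,A)\qquad\text{on }\RR^2.
\end{equation}
Given finitely many sheets and junctions, let $G$ be the abelian group with one generator $\langle A\rangle$ for each sheet, and the relations $\sum_{I_\nu^+}\langle A\rangle=\sum_{I_\nu^-}\langle A\rangle$.

\begin{lemma}\label{sheets}
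There is a finite system of pairwise distinct sheets, and of junctions between them, such that:
\begin{enumerate}
\item[(a)] the constant sheets are $q_1,\dots,q_m$, with weights $w_1,\dots,w_m$;
\item[(b)] the map $\ZZ^m\to G$, $a\mapsto\sum a_i\langle q_i\rangle$, has kernel $\Lambda$;
\item[(c)] every pair of distinct sheets, and every set $I_\nu^\pm$, has total weight at most $W$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix a basis of $\Lambda$ and a large integer $M$. For each basis vector choose a rational point $o\in\RR^c\setminus\{q_1,\dots,q_m\}$, so that all the lines joining a chosen point to some $q_i$ are distinct. This is possible because $c\ge2$.

Consider one basis vector $a$, with its point $o$. Let $(p_j,\mu_j,\epsilon_j)$, $1\le j\le J$, list each triple $(q_i,w_i,\operatorname{sign}a_i)$ exactly $|a_i|$ times. Then $\sum\epsilon_j\mu_j(1,p_j)=0$, and $J\ge3$ since the $q_i$ are distinct. The hyperplane $\sum\epsilon_j\mu_jt_j=0$ in $\RR^J$ thus differs from all hyperplanes $t_j=t_{j'}$. Choose a rational point on it with distinct coordinates $t_j\in(-1,1)$. For $s\in\{\pm1,\dots,\pm M\}$ define the sheets
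$$
A_{js}=o+\frac{s-x}{s-t_j}\,(p_j-o),\qquad w_{js}=\frac{\mu_j}{2M}\Big(1-\frac{t_j}{s}\Big).
$$
They satisfy
$$
w_{js}\,(1,A_{js}-o)=\frac{\mu_j}{2M}\Big(1-\frac{t_j}s,\ \Big(1-\frac xs\Big)(p_j-o)\Big).
$$
The sum over $s$ is $\mu_j(1,p_j-o)$. Hence for each $j$ there is a junction at $x=t_j$ with $I^+=\{p_j\}$ and $I^-=\{A_{js}\}_s$. The sum over $j$ with signs $\epsilon_j$ is zero. Hence for each $s$ there is a junction at $x=s$ with $I^\pm=\{A_{js}:\epsilon_j=\pm1\}$.

Take the constants $q_i$ and all these sheets and junctions, for all basis vectors. The sheets are distinct: the image of $A_{js}$ determines $o$ and $p_j$, and the values of $x$ at which these two points are attained are $s$ and $t_j$. Property (c) holds for large $M$, as $w_{js}<\mu_j/M$.

Finally, a combination
$$
\sum_j\alpha_j\Big(\langle p_j\rangle-\sum_s\langle A_{js}\rangle\Big)+\sum_s\beta_s\sum_j\epsilon_j\langle A_{js}\rangle
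$$
involves only constant sheets if and only if $\alpha_j=\epsilon_j\beta_s$ for all $j,s$. In that case all $\beta_s$ equal one integer $\beta$, and the combination is $\beta\sum a_i\langle q_i\rangle$. This proves (b).
\end{proof}

\subsection{The ribbon}
All polygons and triangulations below are rational. Choose distinct nonzero points $z_\nu\in\ell_\nu$. For each sheet $A$ draw an embedded polygonal tree $T_A\subseteq\RR^2$ such that:
\begin{itemize}
\item $T_A$ contains $0$ if and only if $A$ is constant;
\item $T_A$ contains $z_\nu$ if and only if $A\in I_\nu^+\cup I_\nu^-$. If $A\in I^\pm_\nu$, then $z_\nu$ is a leaf, reached from the side $\pm(x-x_\nu)>0$.
\end{itemize}
Two distinct sheets agree at most on a line. By general position we may therefore assume that a point other than $0$ and the $z_\nu$ lies on at most two trees, and that the two sheets differ at such a crossing.

Thicken $T_A$ to a closed polygonal disk $D_A$ whose interior contains $T_A$ except for the leaves $z_\nu$. Near such a leaf, let $D_A$ stay on the prescribed side of $\ell_\nu$ and end in a short segment $E_\nu\subseteq\ell_\nu$ centered at $z_\nu$. Use the same segment for all sheets of the junction. If the disks are thin enough, then by Lemma~\ref{sheets}(a) and (c) the function
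$$
\theta=\sum_Aw_A\mathbf 1_{\operatorname{int}D_A}
$$
is at most $W$ everywhere, and equals $W$ near $0$.

Let $R$ be the disjoint union of the $D_A$, with the copies of each $E_\nu$ identified. Let $\Gamma\subseteq R$ be the union of the trees. Let $\partial R$ be the union of the $\partial D_A$ with the relative interiors of the $E_\nu$ removed. Write $z:R\to\RR^2$ for the natural map.

The map $\Phi:R\to\RR^2\times\RR^c$ given by $(z,A(z))$ on $D_A$ is locally injective, and it is injective on $\Gamma$. It is therefore injective on a closed polyhedral neighborhood $R_0$ of $\Gamma$ disjoint from $\partial R$. Triangulate $R$, linearly on each $D_A$, so that $\partial R$ is a subcomplex and $R_0$ is a full subcomplex. For $q^*\in\QQ^c$, let $\Psi:R\to\RR^2\times\RR^c$ be affine on simplices, equal to $\Phi$ at the vertices in $R_0$, and equal to $(z,q^*)$ at all other vertices.

For generic $q^*$, both $\Psi(R\setminus R_0)$ and $\RR^2\times\{q^*\}$ miss $\Phi(\Gamma)$. Indeed, the pairs $(p,p')\in(R\setminus R_0)\times\Gamma$ with $z(p)=z(p')$ form a set of dimension at most $1$, and for each pair the equation $\Psi(p)=\Phi(p')$ determines $q^*$. The projection of $\Phi(\Gamma)$ to $\RR^c$ also has dimension at most $1$. So the excluded values form a semialgebraic set of dimension at most $1<c$. Fix such a $q^*$, and identify $\Gamma$ with $\Phi(\Gamma)$.

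Orient all polygons by $\pi$, put $[R]=\sum w_A[D_A]$, and consider the rational chain
$$
Y_0=\Psi_*[R]-(z,q^*)_*[R]+W\,[\RR^2\times\{q^*\}].
$$
Its coefficients are nonnegative because $\theta\le W$. It is a cycle: by \eqref{junction} the boundary of $[R]$ lies in $\partial R$, where $\Psi=(z,q^*)$.

Multiply the coefficient of each polygon of $Y_0$ by its tangent bivector, normalized to project to the standard generator of $\bigwedge^2\RR^2$. This gives a positively weighted complex $Y$. Over a neighborhood of $0$ it consists of the $m$ planes $\RR^2\times\{q_i\}$. Near $\Gamma$ it agrees with $\Phi(R_0)$, and it is balanced there. Indeed, along $E_\nu$ balancing says that $\sum\pm w_A(1,dA/dx)=0$, which follows from \eqref{junction}.

\subsection{Completing the ribbon}
Subdivide $Y$ so that $\Psi(\partial R)$ is a subcomplex. Let $\Scal$ be the set of edges which lie in $\Psi(\partial R)$ or at which $Y$ is not balanced. These edges are bounded and disjoint from $\Gamma$, and $\pi$ is injective on each of them.

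Keeping $Y$ fixed, move the vertices of the trees slightly. We include the base point $0$, and we move each $z_\nu$ along $\ell_\nu$. After translating the base point back to $0$, we may assume that for each $S\in\Scal$:
\begin{itemize}
\item the line spanned by $\pi(S)$ misses $0$, and meets $\pi(\Gamma)$ in finitely many points;
\item the endpoints of $\pi(S)$ do not lie in $\pi(\Gamma)$.
\end{itemize}
Since $c\ge2$, there is a rational basis $e_1,\dots,e_c$ of $\ker\pi$ such that all the half-strips $S+\RR_{\ge0}e_s$ miss $\Gamma$: only finitely many directions are excluded.

We first balance $Y$ using weights of either sign. Orient each $S\in\Scal$ by a rational direction vector $u_S$. The coefficient of $[S]$ in $\partial Y$ is divisible by $u_S$. It is also killed by $\pi$, because $Y_0$ is a cycle. Hence
$$
\partial Y=\sum_{S,s}v_{S,s}\;u_S\wedge e_s\,[S],\qquad v_{S,s}\in\QQ.
$$
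Subtract from $Y$ the chain $\sum v_{S,s}\,u_S\wedge e_s\,[S+\RR_{\ge0}e_s]$. The remaining boundary is
$$
\sum_{p,s}e_s\wedge f_{p,s}\,[p+\RR_{\ge0}e_s],\qquad f_{p,s}=\sum_S[S:p]\,v_{S,s}\,u_S,
$$
where $p$ runs over the endpoints and $[S:p]$ is the incidence number. From $\partial\partial Y=0$ we get $\sum_se_s\wedge f_{p,s}=0$. By Cartan's lemma, $f_{p,s}=\sum_tg^p_{st}e_t$ with $g^p_{st}=g^p_{ts}$. The remaining boundary is thus the boundary of
$$
\sum_p\sum_{s<t}g^p_{st}\;e_s\wedge e_t\,[p+\RR_{\ge0}e_s+\RR_{\ge0}e_t].
$$
Subtracting these quadrants as well, we obtain a balanced complex.

To make the weights positive, we cover each new cell by a tropical surface which misses $\Gamma\cup L$. For a quadrant, take its affine span. For a half-strip $H=S+\RR_{\ge0}e_s$, choose a rational affine $3$-space $E\supseteq H$ lying over the line spanned by $\pi(S)$. Then $E$ misses $L$, and meets $\Gamma$ in finitely many points, none of them in $H$. Write $H=\{h_0=0,\ h_1,h_2,h_3\le0\}$ with rational affine functions on $E$, and take the corner locus of
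$$
\max\{0,\ h_0,\ \alpha_1h_1+\beta_1h_0,\ \alpha_2h_2+\beta_2h_0,\ \alpha_3h_3+\beta_3h_0\}
$$
for generic rational $\alpha_j>0$ and $\beta_j$. This tropical surface contains $H$. It misses $\Gamma$, because at each point of $E\cap\Gamma$ the maximum is attained once. Indeed, if $h_0\neq0$ there, the five values are distinct. If $h_0=0$, some value is positive and the positive values are distinct.

Add large multiples of these surfaces, for all quadrants and for all $S\in\Scal$ and $s$. The result is a tropical surface $\Ccal$. It contains $\Psi(R)$ and all the half-strips, and it agrees with $Y$ near $\Gamma\cup L$. In particular it meets $L$ transversally, exactly in $q_1,\dots,q_m$.

\subsection{The kernel}
For $z\in T_A$ different from the $z_\nu$, take a small sphere around $(z,A(z))$ in the fiber $\{z\}\times\RR^c$. Sliding along $T_A$ shows that its class $\gamma_A\in\widetilde H_{c-1}(X)$ does not depend on $z$. In particular, $\gamma_{q_i}$ is the class of $\gamma_i$.

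Now take a small sphere in the fiber over $z_\nu$, around the point where the sheets of the junction meet. Pushed slightly to one side of $\ell_\nu$ it encloses the sheets of $I_\nu^+$, and pushed to the other side it encloses those of $I_\nu^-$. So the $\gamma_A$ satisfy the relations of $G$, and $\Lambda\subseteq\ker i_L$.

Conversely, consider the chain $Z_0=\sum_A\langle A\rangle\,\Psi_*[D_A]$ with coefficients in $G$. By the relations of $G$, its boundary is supported in $\Psi(\partial R)$. Subtracting the half-cylinder over $\partial Z_0$ in the direction $e_1$ gives a cycle $Z$ supported in $\Ccal$. Up to a common sign, $\lk_Z(\gamma_i)=\langle q_i\rangle$. By Lemma~\ref{sheets}(b), $\ker i_L\subseteq\Lambda$. This proves (ii)$\Rightarrow$(i).

\subsection{Fans}
It remains to find a fan when $k\ge3$, and by taking products we may assume $k=3$. We use the following standard fact. For a complete unimodular fan $\Sigma$ in $\RR^d$, consider the chains $\sum\eta_\sigma[\sigma]$ over the $j$-dimensional cones, where $\eta_\sigma\in\bigwedge^3\QQ^d$ is divisible by the $j$-vector of $\sigma$. These form a complex which is exact in degrees $j\ne3$. Indeed, it is dual to Ishida's complex, which computes $H^j(X_\Sigma,\Omega^3)$ \cite[Sections 3.2 and 3.3]{Oda}.

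Place the surface $\Ccal$ and the plane $L$ at height $t=1$ in $\RR\times\RR^{2+c}$. Take the closed cone over $\Ccal$, weighted by the $\widehat\xi_\sigma$. By Lemma~\ref{moment}, it fails to be balanced only along its $2$-dimensional cones $\rho\subseteq\{t=0\}$. There the weighted vectors of the adjacent facets add up to a vector $v_\rho$ with $t(v_\rho)>0$.

Attach $\RR_{\le0}\times\rho$ with weight $t(v_\rho)$. Contracting the identity $\partial\partial=0$ with $dt$ shows that these weights are balanced in $\{t<0\}$. The remaining boundary is then a $2$-cycle of the complex above, for a suitable fan $\Sigma$ in $\{t=0\}$. Cancel it by weighted $3$-cones of $\Sigma$, and add large multiples of their linear spans.

We obtain a tropical fan whose part in $\{t>0\}$ is the cone over $\Ccal$. Its kernel at $L$ contains $\Lambda$, since these classes already die in the slice $t=1$. The cone over $Z$ is closed up to a cycle by the cells $\RR_{\le0}\times\rho$, and linking with this cycle gives the opposite inclusion. The proof of Theorem~\ref{B} is complete. \qed

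\begin{remark}
The last assertion of Theorem~\ref{B} fails for $k=2$. For a $2$-dimensional fan, $\widetilde H_{c-1}(X)$ is the first cohomology of a graph, so $\ZZ^m/\ker i_L$ has no torsion.
\end{remark}

\section{Relation to the Hodge index theorem}\label{sec-hodge}

Let $k\ge2$. An \emph{immersed tropical variety} $P$ in $\RR^N$ is obtained by gluing finitely many positively weighted $k$-dimensional polyhedra of $\RR^N$ along some of their common faces, so that $\sum\xi_\sigma[\sigma]$ is a cycle in the glued complex. Distinct cells may overlap in $\RR^N$. As the weights are recorded by the $k$-vectors $\xi_\sigma$, we may use subdivisions which are not rational.

Let $\tau$ be a cell of codimension two. Its \emph{link} is the graph with a vertex for each ridge $\rho\supset\tau$, and an edge $\sigma=\rho\rho'$ for each facet $\sigma\supset\tau$. Choose a generator $\xi_\tau$ of $\bigwedge^{k-2}H_\tau$, and vectors $u_\rho$ pointing from $\tau$ into $\rho$. Write $\xi_\sigma=\pm w_\sigma\,\xi_\tau\wedge u_\rho\wedge u_{\rho'}$ with $w_\sigma>0$. By balancing there are numbers $d_\rho$ with $\sum_{\sigma=\rho\rho'}w_\sigma u_{\rho'}\equiv d_\rho u_\rho$ modulo $H_\tau$. For a real function $g$ on the vertices of the link put
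$$
Q_\tau(g)=2\sum_{\sigma=\rho\rho'}w_\sigma\,g(\rho)g(\rho')-\sum_\rho d_\rho\,g(\rho)^2 .
$$
Its signature does not depend on the choices. Up to sign, this is the tropical Laplacian of Babaee--Huh \cite{BH}. For surfaces, the following condition and lemma are essentially due to Cartwright \cite{Cartwright}.

\begin{definition}\label{def-hodge}
We say that $P$ \emph{satisfies the Hodge index theorem in codimension two} if, for every $\tau$, the restriction of $Q_\tau$ to each connected component of the link has at most one positive eigenvalue.
\end{definition}

\begin{lemma}\label{subdiv}
This property is preserved by subdivision.
\end{lemma}
\begin{proof}
Splitting an edge $\sigma=\rho\rho'$ of a link by a new vertex $\rho''$, with vector $su_\rho+s'u_{\rho'}$, changes the form by
$$-\frac{w_\sigma}{ss'}\big(g(\rho'')-sg(\rho)-s'g(\rho')\big)^2.$$
So the number of positive eigenvalues does not depend on how a link is subdivided. At a new cell of codimension two inside a ridge or a facet, the transversal fan is the product of a line and a balanced curve. In the product subdivision the form is $2(g_++g_-)\sum_jw_jg_j$, which has one positive eigenvalue.
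\end{proof}

In the rest of this section cohomology has real coefficients.

\begin{proposition}\label{inject}
Let $P$ satisfy the Hodge index theorem in codimension two, and let $f:P\to\RR^n$ be induced by an affine map of $\RR^N$. Let $U,B\subseteq\RR^n$ be interiors of $n$-dimensional polytopes with $\overline U\subseteq B$. Then
$$
H^k(P,P\setminus f^{-1}U)\longrightarrow H^k(P,P\setminus f^{-1}B)
$$
is injective.
\end{proposition}
\begin{proof}
\emph{Step 1: a triangulation.} Identify $\RR^N$ with $\{t=1\}\subseteq\RR^{1+N}$. Pull back and homogenize the facet inequalities of $U$ and $B$, and take maxima. This gives convex conewise linear functions $\psi,\beta$ on $\RR^{1+N}$ with $f^{-1}U=\{\psi<0\}$ and $f^{-1}B=\{\beta<0\}$ on $P$. On $\{t=0\}$ both are nonnegative, and both vanish exactly on the kernel of the linear part of $f$.

Refining a hyperplane arrangement by stellar subdivisions, choose a complete simplicial fan in $\RR^{1+N}$ such that:
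\begin{itemize}
\item it carries a strictly convex conewise linear function $\omega$;
\item the closed cone over each cell of $P$ is a union of its cones;
\item on each cone, $t$, $\psi$ and $\beta$ are linear and do not take both signs.
\end{itemize}
Subdivide $P$ accordingly, as Lemma~\ref{subdiv} permits. A $j$-cell is now a slice of a cone with $j+1$ generators. It is bounded if and only if $t>0$ on all of them.

Put $\phi=\psi+\varepsilon t$ with $\varepsilon>0$ small. A generator with $t>0$ has $\phi>0$ if $\psi\ge0$, and $\phi<0$ otherwise. A generator with $t=0$ and $\beta\le0$ has $\phi=0$. Rescale the generators so that $\phi=1$ on all those where $\phi>0$.

Let $\Delta$ be the complex of bounded cells in $\{\beta\le0\}$. Let $\Delta^+\supseteq\Delta^0$ be its subcomplexes in $\{\psi\ge0\}$ and in $\{\beta=0\}$. Apply excision, and retract each cell along its generators with $t=0$. The map in the statement becomes $H^k(\Delta,\Delta^+)\to H^k(\Delta,\Delta^0)$. By the exact sequence of the triple, it suffices to extend every $(k-1)$-cocycle $\alpha$ of $(\Delta^+,\Delta^0)$ to a cocycle of $(\Delta,\Delta^0)$.

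\smallskip
\emph{Step 2: corner loci.} Define $w_\sigma>0$ by $\widehat\xi_\sigma=\pm w_\sigma\bigwedge u$, the product running over the generators of $\sigma$. Write $u_{\sigma/\rho}$ for the generator of a cell $\sigma$ which does not belong to its codimension one face $\rho$. By Lemma~\ref{moment}, at each ridge $\rho$ we have
$$
\sum_{\sigma\supset\rho}w_\sigma u_{\sigma/\rho}=\sum_{u\in\rho}d(\rho,u)\,u
$$
for some numbers $d(\rho,u)$. For a function $h$ on the generators put
$$
Dh(\rho)=\sum_{\sigma\supset\rho}w_\sigma h(u_{\sigma/\rho})-\sum_{u\in\rho}d(\rho,u)h(u).
$$
This vanishes for linear $h$. Subtracting a supporting linear form shows that $D\phi\ge0$, $D\beta\ge0$ and $D\omega>0$.

We compute $Q_\tau$ with these $w_\sigma$, with $u_\rho=u_{\rho/\tau}$ modulo the span of $\tau$, and with $d_\rho=d(\rho,u_{\rho/\tau})$. If $h$ vanishes on the generators of $\tau$, and we write $h(\rho)=h(u_{\rho/\tau})$, then the associated bilinear form satisfies
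\begin{equation}\label{QD}
Q_\tau(h,g)=\sum_{\rho\supset\tau}Dh(\rho)\,g(\rho).
\end{equation}

\smallskip
\emph{Step 3: a harmonic representative.} Orient the cells. Let $\tau\in\Delta^+\setminus\Delta^0$ have dimension $k-2$, and let $C$ be a component of its link. The cochain equal to $[\rho:\tau]$ for $\rho\in C$, and to zero elsewhere, is a cocycle of $(\Delta,\Delta^0)$. We may subtract from $\alpha$ restrictions of such cocycles. So we may assume that $\alpha$ is orthogonal to all these restrictions, for the inner product with weights $D\omega(\rho)$.

Extend $\alpha$ by zero to all ridges of $P$, and put $g_\tau(\rho)=[\rho:\tau]\,\alpha(\rho)$. The orthogonality reads
\begin{equation}\label{orth}
\sum_{\rho\in C}D\omega(\rho)\,g_\tau(\rho)=0 .
\end{equation}

\smallskip
\emph{Step 4: $Q_\tau(g_\tau)\le0$ for every $\tau$.} If $\tau\notin\Delta^+$, then $g_\tau=0$.

If $\tau\in\Delta^+\setminus\Delta^0$, subtract a linear form from $\omega$ so that it vanishes on $\tau$ and is positive on the link. By \eqref{QD} and \eqref{orth}, on each component we have $Q_\tau(\omega)>0$ and $Q_\tau(\omega,g_\tau)=0$. The Hodge index hypothesis gives $Q_\tau(g_\tau)\le0$.

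If $\tau\in\Delta^0$, then $h=-\beta$ vanishes on $\tau$. The function $g=g_\tau$ is supported on the vertices of the link where $h>0$, and $h\ge0$ at their neighbors. The inequality $D\beta\ge0$ says that $d_\rho h(\rho)\ge\sum_{\sigma=\rho\rho'}w_\sigma h(\rho')$. Hence
$$
Q_\tau(g)\le-\sum w_\sigma\,h(\rho)h(\rho')\Big(\frac{g(\rho)}{h(\rho)}-\frac{g(\rho')}{h(\rho')}\Big)^2\le0,
$$
where the sum is over the edges $\sigma=\rho\rho'$ with $h>0$ at both ends.

\smallskip
\emph{Step 5: the Bochner identity.} Let $\phi^+=\max(\phi,0)$, a function on the generators with values $0$ and $1$. We claim that
\begin{equation}\label{bochner}
\sum_\tau Q_\tau(g_\tau)=\sum_\rho\alpha(\rho)^2\,D\phi^+(\rho).
\end{equation}
The diagonal terms on the left add up to $-\sum_\rho\alpha(\rho)^2\sum_{u\in\rho}d(\rho,u)$.

A facet $\sigma$ contributes off-diagonal terms only if two of its ridges lie in $\Delta^+$, and then $\sigma\in\Delta^+$. For $\sigma\in\Delta^+$ put $b_\rho=[\sigma:\rho]\,\alpha(\rho)$. The cocycle condition is $\sum_{\rho\subset\sigma}b_\rho=0$. If the ridges $\rho,\rho'$ of $\sigma$ share the face $\tau$ of $\sigma$, then $g_\tau(\rho)g_\tau(\rho')=-b_\rho b_{\rho'}$. Summing over ordered pairs, the contribution of $\sigma$ is
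$$
-w_\sigma\sum_{\rho\ne\rho'}b_\rho b_{\rho'}=w_\sigma\sum_{\rho\subset\sigma}\alpha(\rho)^2 .
$$
Now suppose $\alpha(\rho)\ne0$. Then $\beta<0$ on some generator of $\rho$, so every facet $\sigma\supset\rho$ lies in $\{\beta\le0\}$. Such a facet belongs to $\Delta^+$ exactly when $\phi^+(u_{\sigma/\rho})=1$. Since $\phi^+=1$ on the generators of $\rho$, this proves \eqref{bochner}.

For a ridge $\rho\in\Delta^+$ we have
$$
D\phi^+(\rho)=D\phi(\rho)+\sum_{\sigma\supset\rho}w_\sigma\max\big(0,-\phi(u_{\sigma/\rho})\big)\ge0 .
$$
The inequality is strict if $\rho$ lies in a facet of $\Delta\setminus\Delta^+$. By Step 4 and \eqref{bochner}, $\alpha$ vanishes on all ridges of such facets. Its extension by zero is therefore a cocycle of $(\Delta,\Delta^0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
Let $\Ccal=f(P)$ with $P$ and $f$ as in Proposition~\ref{inject}, and suppose that $0\ne a\in\ker i_L$. By Lemma~\ref{persist}, the kernel remains nonzero when $L$ is replaced by a small generic translate. We may thus assume that $L$ meets $\Ccal$ transversally in points $q_1,\dots,q_m$, and misses every $f(\sigma)$ of dimension less than $k$. Each $q_i$ is then the image of an interior point of a facet $\sigma_i$ of $P$ on which $f$ is injective.

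Let $U$ be a sufficiently small open polytope around $\conv\{q_1,\dots,q_m\}$. Then $\Ccal\cap U$ is a disjoint union of $m$ open convex $k$-disks, the $i$-th lying in the relative interior of $f(\sigma_i)$. For open polytopes $V$, Alexander duality gives isomorphisms
$$
\widetilde H_{c-1}(V\setminus\Ccal;\RR)\cong H^k(\Ccal,\Ccal\setminus V)
$$
compatible with inclusions. So $a$ defines a nonzero class in $H^k(\Ccal,\Ccal\setminus U)=\RR^m$, which dies in $H^k(\Ccal,\Ccal\setminus B)$ for a large open cube $B$.

The pullback of this class to $H^k(P,P\setminus f^{-1}U)$ is nonzero, because it restricts to $\pm a_i$ in $H^k(\sigma_i,\sigma_i\setminus f^{-1}U)=\RR$. But it dies in $H^k(P,P\setminus f^{-1}B)$, which contradicts Proposition~\ref{inject}.
\end{proof}

\begin{remark}
The hypothesis of Theorem~\ref{C} holds for tropical varieties which are smooth in codimension two \cite{AHK}, and for those whose local fans are Lorentzian \cite{Ross}. In its general form it passes to finite unions, by taking disjoint unions of the complexes $P$.

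It also holds for the tropicalization of an irreducible subvariety of $(\CC^*)^n$ of dimension at least $2$. By Luxton--Qu \cite{LQ}, such a variety has a dense open subset $V$ which is sch\"on in its intrinsic torus, and the given tropicalization is a linear image of that of $V$. Choose a unimodular fan on the tropicalization of $V$. Following Helm--Katz \cite{HK}, form $P$ by taking one copy of each cone for each component of the corresponding stratum, with all weights equal to $1$. Then $Q_\tau$ is the intersection form of the boundary curves on a smooth complete irreducible surface, and the classical Hodge index theorem applies.
\end{remark}

\end{document}
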